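# Variational inference in sparse deep learning without depth or logarithmic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chérief-Abdellatif proved an oracle inequality for spike-and-slab variational inference in deep networks. Its complexity term is $LS\log(BD)/n$, and it gives the Hölder minimax rate up to $\log^2 n$. We prove a stronger oracle inequality for the same procedure. The competitor may be any Boolean circuit with lookup tables, and $N$ stored bits cost $O(N/n)$, with no depth factor and no logarithm. This holds for all the usual activation functions, and there is a version for the untempered likelihood. As a consequence, one estimator adaptively attains the minimax rate, with no logarithmic loss, over Hölder classes with low-dimensional design and over compositional, piecewise smooth, anisotropic Besov and mixed-smoothness classes.

## 1. Introduction

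Consider networks with depth $L$, width $D$ and $S$ nonzero parameters bounded by $B$. The main theorem of Chérief-Abdellatif [1, Theorem 2] bounds the risk of the tempered variational posterior by a constant times

$$\inf_{\theta^*}\|f_{\theta^*}-f_0\|^2+\frac{LS\log(BD)+S\log\max(n/S,1)}{n}.\tag{1}$$

For ReLU networks and $\beta$-Hölder $f_0$ with $\beta<d$, this yields the rate $n^{-2\beta/(2\beta+d)}\log^2n$. The same rate holds when the architecture is selected by a penalized evidence lower bound (ELBO).

### Previous results

**Bayesian and variational methods.** Later work treats untempered variational inference [2], adaptation to compositional structure [3], and fully connected networks [4]. Castillo and Egels [5] cover compositional, anisotropic Besov and low-dimensional settings. All these rates lose a power of $\log n$. Nguyen, Westerhout and Arbel [6] recently obtained $(\log n/n)^{2\beta/(2\beta+d)}$ for $\beta\le1$ with a shallow-network prior independent of $n$. They leave the logarithmic gap open.

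**Frequentist methods.** The logarithm has been removed for Hölder balls of known smoothness:

- for networks that emulate a spline estimator [7];
- for ReLU least squares with $\beta=d=1$, by Ou and Bölcskei [8];
- for $\beta\le1$ with a purpose-built activation [9];
- for ReLU least squares with all $\beta$ and $d$, by Nagler [10].

Nagler lists compositional and low-dimensional structure as further directions. The network rates known to us still lose logarithms for those classes [11, 12], for piecewise smooth functions [13], and for anisotropic Besov and mixed smoothness [14, 15].

### What is new

1. **A stronger oracle inequality (Theorem 1).** Part (a) is a routine sharpening of (1). Parts (b) and (c) are the main result: a layered circuit with $s$ gates costs $s\log n/n$ whatever its depth, and tables holding $N$ bits cost $N/n$. Both orders are optimal.
2. **Adaptive rates with no logarithmic loss (Theorem 2).** To our knowledge, these are the first such rates for a neural network posterior or its variational approximation. They also remove the logarithms from the corresponding frequentist rates in [11–15].
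3. **General activations.** One proof covers ReLU, tanh, sigmoid, softplus, ELU, GELU, SiLU and sine.

For ReLU, inserting the approximation theorem of [10] into (1) should also give the Hölder rate, and probably the compositional one. We do not use that theorem. It does not address other activations, low-dimensional designs, or inhomogeneous or mixed smoothness.

The idea is as follows. A spike-and-slab prior charges about $\log n$ for the position of each active weight. We recover this charge by storing about $\log n$ bits of the target function in each connection. We also make the computation self-correcting, so the precision required of the weights does not grow with depth.

Storing $N$ bits in $N/\log N$ gates is Lupanov's idea [16]. Measuring smooth functions by circuit size goes back to Kolmogorov and Ofman; see [17]. Simulating circuits by networks is classical; see [18] for recent work.

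## 2. Setting and results

### The model

We observe $n\ge3$ independent pairs $(X_i,Y_i)$ with $Y_i=f_0(X_i)+\zeta_i$. The design law $\mu$ on $[-1,1]^d$ is arbitrary, $d$ is fixed, and $\zeta_i\sim\mathcal N(0,\sigma^2)$ is independent of $X_i$. We assume $|f_0|\le F$ for a known integer $F$. Write $\|\cdot\|$ for the $L^2(\mu)$ norm and $\bar f$ for $f$ clipped to $[-F,F]$.

As in [1], a network is given by

$$x^{(0)}=x,\qquad x^{(l)}=\rho(A_lx^{(l-1)}+b_l)\quad(l<L),\qquad f_\theta(x)=A_Lx^{(L-1)}+b_L,$$

with $L\ge3$ and hidden width $D\ge d$. It has $T$ parameters, where $\max(L,D)\le T\le LD(D+1)$.

For an architecture $a=(S,L,D)$, the prior $\pi_a$ chooses a mask of $S\geq1$ active parameters uniformly at random. It draws them independently and uniformly from $[-B,B]$, where $B\ge2$, and sets the others to zero. Given weights $w_a\ge0$ with $\sum_aw_a\le1$, put $\Pi=\sum_aw_a\pi_a$ on the disjoint union of the parameter spaces.

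A *box* is a distribution with a fixed architecture and mask, under which the active parameters are independent and uniform on subintervals of $[-B,B]$. Define

$$\Lambda_n(\theta)=\frac1{2\sigma^2}\sum_{i=1}^n\big[(Y_i-f_\theta(X_i))^2-\zeta_i^2\big],\qquad \Phi(Q)=\alpha\int\Lambda_n\,dQ+\mathrm{KL}(Q\|\Pi).$$

Let $\hat Q$ be a measurable choice from a family $\mathcal Q$ with $\Phi(\hat Q)\le\inf_{\mathcal Q}\Phi+\Delta$. Here $\Delta\ge0$ is the optimization error. For $Q$ supported on one architecture, $-\Phi$ is the penalized ELBO of [1, Section 4], up to a term independent of $Q$. The risk is

$$\mathcal R=\mathbb E\int\|\bar f_\theta-f_0\|^2\,\hat Q(d\theta).$$

Clipping enters only the loss. The paper [1] omits it by identifying the Rényi divergence with $\alpha\|f_\theta-f_0\|^2/2\sigma^2$. For random design this expression is only an upper bound on the divergence, so we clip, as do [5, 6].

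We consider two regimes.

- **(T) Tempered.** Here $0<\alpha<1$ and $\mathcal Q$ contains all boxes. This includes the procedure of [1] and the exact tempered posterior.
- **(U) Untempered.** Here $\alpha=1$ and $w_a=(nT)^{-4S}$. The family $\mathcal Q$ contains all boxes whose sides are at least $n^{-9}$, and consists of mixtures of such boxes.

We use two conditions.

**(A)** The activation $\rho$ is Lipschitz and not affine. At some point $z_0$ it satisfies $\rho(z_0+y)=\rho(z_0)+\rho'(z_0)y+O(y^2)$ with $\rho'(z_0)\ne0$.

**(W)** We have $\log(1/w_a)\le C_wS\log(nT)$ whenever $\log D\le L\le S$.

Condition (W) holds in regime (U). It also holds for the weights proposed in [1], which do not depend on $n$: mass $2^{-L}$ on depth $L$, then $D$ uniform between $d$ and $\max(e^L,d)$, then $S$ uniform on $\{1,\dots,T\}$.

### The competitors

Put $m=\lceil2\log_2n\rceil$. A string $\omega\in\{\pm1\}^m$ represents the number $\sum_i2^{-i}\omega_i$. Let $Z$ be the set of these numbers. A Boolean map from $dm$ bits to $m$ bits, with its output multiplied by $F$, defines a function $g:Z^d\to[-F,F]$. Its error $e(g)$ is given by

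$$e(g)^2=\int\max_{z\in Z^d,\ |z-x|_\infty\le2^{1-m}}|g(z)-f_0(x)|^2\,\mu(dx).$$

A *gate* is a binary AND or OR, a NOT, a copy or a constant. Fan-out is unlimited. A circuit is *layered* if every gate reads only from the preceding layer.

A *table* with $r$ rows and word length $b\ge m$ consists of keys $0=k_1<\dots<k_r<2^b$ and $b$-bit words $v_1,\dots,v_r$. It maps a $b$-bit address $p$ to $v_i$, where $i$ is the largest index with $k_i\le p$.

A *program* is any acyclic circuit of gates and tables. Its *memory* is $N=\sum rb$, summed over all occurrences of tables. Its *overhead* $t$ is the number of input bits, plus the number of gates, plus $\sum b$.

### The theorems

**Theorem 1.**

**(a)** Suppose, as in [1], that $\rho$ is 1-Lipschitz and $\rho(0)=0$. In regime (T), for every architecture $a$ and every parameter $\theta^*$ of that architecture,

$$\mathcal R\le C\Big\{\|f_{\theta^*}-f_0\|^2+\frac{S\log(nBT\kappa)+\log(1/w_a)+\mathbb E\Delta}{n}\Big\}.$$

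Here $\kappa=\prod_l\max(1,\|A_l^*\|_{\infty\to\infty})$ and $C=C(\alpha,\sigma,F)$.

For the next two parts, assume (A), (W) and either regime. Assume also $B\ge B_\rho$, where $B_\rho$ depends only on $\rho$ and equals $2$ for ReLU.

**(b)** For every layered circuit $g$ with $s$ gates,

$$\mathcal R\le C\Big\{e(g)^2+\frac{s\log n+\log^4n+\mathbb E\Delta}{n}\Big\}.$$

**(c)** For every $\varepsilon\in(0,1)$ and every program $g$ with memory $N$ and overhead $t$,

$$\mathcal R\le C_\varepsilon\Big\{e(g)^2+\frac{N+n^\varepsilon t^2+\mathbb E\Delta}{n}\Big\}.$$

The constants in (b) and (c) depend only on $\alpha,\sigma,F,d,\rho,B,C_w$ and, in (c), on $\varepsilon$.

Since $\kappa\le(BD)^L$, part (a) with $w_a=1$ recovers (1) for the clipped loss.

Let $\mathcal C^\beta$ denote the usual $\beta$-Hölder ball of a fixed radius $R$ on a cube.

**Theorem 2.** Assume the conditions of Theorem 1(c) and $\mathbb E\Delta=O(1)$. Then $\mathcal R\le Cr_n$, uniformly over each of the following classes of functions bounded by $F$. The estimator does not depend on the class.

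**(i) Hölder functions and low-dimensional design.** Let $f_0\in\mathcal C^\beta$ with $\beta>0$. Suppose that, for every $\delta\le1$, the support of $\mu$ is covered by $R\delta^{-d^*}$ cubes of side $\delta$, where $1\le d^*\le d$. Then
$$r_n=n^{-2\beta/(2\beta+d^*)}.$$

**(ii) Compositions.** Let $f_0=h_q\circ\dots\circ h_0$, where $h_i$ is defined on $[-1,1]^{d_i}$ and, for $i<q$, takes values in $[-1,1]^{d_{i+1}}$. Suppose each component of $h_i$ is a $\mathcal C^{\beta_i}$ function of $d_i^*\ge1$ variables. Then, for any $\mu$,
$$r_n=\max_in^{-2\beta_i^*/(2\beta_i^*+d_i^*)},\qquad \beta_i^*=\beta_i\prod_{l>i}\min(\beta_l,1).$$

In the remaining cases, $\mu$ has a density bounded by $R$.

**(iii) Piecewise smooth functions.** Let $d\ge2$, and let $f_0$ be a sum of boundedly many terms $h\mathbf 1_A$ with $h\in\mathcal C^\beta$. Each $A$ is an intersection of boundedly many sets $\{\pm x_l\ge b(x_{-l})\}$ with $b\in\mathcal C^{\beta'}$. Then
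$$r_n=n^{-2\beta/(2\beta+d)}+n^{-\beta'/(\beta'+d-1)}.$$

**(iv) Anisotropic Besov functions.** Let $f_0$ lie in a ball of $B^{(\beta_1,\dots,\beta_d)}_{p,\infty}$, where $1\le p\le\infty$ and $\gamma=(\sum_i1/\beta_i)^{-1}>(1/p-1/2)_+$. Then
$$r_n=n^{-2\gamma/(2\gamma+1)}.$$

**(v) Mixed smoothness.** Let $f_0$ lie in a ball of the Hilbert tensor product $H^\beta[-1,1]^{\otimes d}$, where $\beta>1/2$. Then
$$r_n=\big((\log n)^{d-1}/n\big)^{2\beta/(2\beta+1)}.$$

These rates match the known minimax lower bounds for uniform design and sufficiently large radii:

- for (i), see [19], with the design on a $d^*$-dimensional face;
- for (ii), see [11, Theorem 3], which assumes $d_i^*\le\min(d_0,\dots,d_{i-1})$;
- for (iii), (iv) and (v), see [13], [14] and [20], respectively.

The logarithm in (v) is part of the minimax rate. By Jensen's inequality, the mean of $\bar f_\theta$ under $\hat Q$ has risk $O(r_n)$. By Markov's inequality, $\hat Q$ contracts at rate $r_n$.

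## 3. The statistical step

A box $Q$ with architecture $a$ and all sides at least $\delta$ satisfies

$$\mathrm{KL}(Q\|\Pi)\le S\log T+S\log(2B/\delta)+\log(1/w_a).\tag{2}$$

**Lemma 3.** For every nonrandom box $Q\in\mathcal Q$,

$$\mathcal R\le C\Big\{\int\|f_\theta-f_0\|^2dQ+\frac{\mathrm{KL}(Q\|\Pi)+\mathbb E\Delta}{n}\Big\}.$$

The constant depends on $(\alpha,\sigma,F)$ in regime (T) and on $(B,\sigma,F)$ in regime (U).

*Proof.* In regime (T) we use the standard PAC-Bayes argument [21]. Put $\lambda=\alpha(1-\alpha)/2\sigma^2$. Integrating out the noise gives

$$\mathbb Ee^{-\alpha\Lambda_n(\theta)}=\Big(\int e^{-\lambda(f_\theta-f_0)^2}d\mu\Big)^n\le e^{-cn\|\bar f_\theta-f_0\|^2},\qquad c=\frac{1-e^{-4\lambda F^2}}{4F^2}.$$

We used $|\bar f_\theta-f_0|\le\min(|f_\theta-f_0|,2F)$ and the bound $e^{-\lambda y}\le1-cy$ on $[0,4F^2]$.

Hence $U=\int\exp(cn\|\bar f_\theta-f_0\|^2-\alpha\Lambda_n)\,d\Pi$ has $\mathbb EU\le1$. The Donsker–Varadhan inequality and $\log U\le U-1$ give, simultaneously for all probability measures $Q'$,

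$$cn\int\|\bar f_\theta-f_0\|^2dQ'\le\Phi(Q')+U-1.\tag{3}$$

Take $Q'=\hat Q$ and use $\Phi(\hat Q)\le\Phi(Q)+\Delta$. The claim follows on taking expectations, since $\mathbb E\Lambda_n(\theta)=n\|f_\theta-f_0\|^2/2\sigma^2$.

In regime (U), put $H_a=S\log(nT)$ and $\Pi'=\sum_ae^{-3H_a}\pi_a$. At most $T$ pairs $(L,D)$ have a given value of $T$. So $\Pi'$ has mass at most $\sum_T2T(nT)^{-3}\le1$.

By (2), every admissible box has divergence at most $KH_a$ from $\Pi'$, where $K=12+\log(3B)$. By convexity, $\mathrm{KL}(Q'\|\Pi')\le K\int H\,dQ'$ for every $Q'\in\mathcal Q$. Therefore

$$\mathrm{KL}(Q'\|\Pi)=\mathrm{KL}(Q'\|\Pi')+\int H\,dQ'\ge(1+1/K)\,\mathrm{KL}(Q'\|\Pi').$$

With $\alpha'=K/(K+1)$, this gives
$$\alpha'\int\Lambda_n\,dQ'+\mathrm{KL}(Q'\|\Pi')\le\alpha'\Phi(Q').$$
Apply (3) with $(\alpha',\Pi')$ in place of $(\alpha,\Pi)$ and conclude as before. ∎

**Proof of Theorem 1(a).** Let $|\theta-\theta^*|_\infty\le\delta:=(n\kappa^2L^2DB)^{-1}$. Then $\|A_l\|_{\infty\to\infty}\le\|A_l^*\|_{\infty\to\infty}+1/L$, so every product of these norms over distinct layers is at most $e\kappa$.

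The hidden values of the network $\theta^*$ are bounded by $2\kappa LB$. The sup-norm difference $\delta_l$ between the two networks at layer $l$ therefore satisfies

$$\delta_l\le\|A_l\|_{\infty\to\infty}\,\delta_{l-1}+3\delta D\kappa LB.$$

Thus $\|f_\theta-f_{\theta^*}\|_\infty\le9/n$. Apply Lemma 3 and (2) to a box with sides $\delta$ that contains $\theta^*$. ∎

## 4. Networks that simulate circuits

Call a finite sum $\sum_ic_i\rho(p_iy+q_i)$ a *shallow function*. We first build one that amplifies small signals and corrects errors near $\pm1$. The proof adapts the density argument of Leshno, Lin, Pinkus and Schocken [22].

**Lemma 4.** If $\rho$ is Lipschitz and not affine, there is a shallow function $\psi$ such that $|\psi|\le1.01$ on $[-4,4]$ and

$$\psi(y)/y\ge3\qquad\text{for }0<|y|\le\tfrac14,\tag{4}$$

$$|\psi(y)-\operatorname{sgn}y|\le\tfrac1{100}|y-\operatorname{sgn}y|\qquad\text{for }\tfrac14\le|y|\le4.\tag{5}$$

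*Proof.* Let $\mathcal E$ be the space of continuous functions on $I=[-4,4]$ that are differentiable at $-1$, $0$ and $1$. For these three points $\tau$, let $\partial_\tau h$ be the continuous extension of $(h(y)-h(\tau))/(y-\tau)$. Give $\mathcal E$ the norm $\|h\|_\infty+\sum_\tau\|\partial_\tau h\|_\infty$. Then $C^1(I)$ embeds continuously in $\mathcal E$.

Let $V$ be the space of shallow functions that lie in $\mathcal E$. For each $p$, it contains $\rho(p\,\cdot+q)$ for almost every $q$. We claim that the closure of $V$ contains $C^1(I)$.

Let $\Gamma$ be a continuous linear functional vanishing on $V$. By the Hahn–Banach and Riesz theorems,
$$\Gamma h=\int h\,dM+\sum_\tau\int\partial_\tau h\,dM_\tau$$
for some finite signed measures. Let $\rho_\varphi=\rho*\varphi$ with $\varphi\in C_c^\infty$. The divided differences of $\rho(p\,\cdot+q)$ are bounded by $|p|\operatorname{Lip}(\rho)$, so Fubini's theorem gives $\Gamma(\rho_\varphi(p\,\cdot+q))=0$ for all $p,q$.

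Differentiating $k$ times at $p=0$ yields $\rho_\varphi^{(k)}(q)\,\Gamma(y^k)=0$. A Lipschitz polynomial is affine, so $\rho$ is not a polynomial. For each $k$, the first factor is therefore nonzero for some $\varphi$ and $q$. Hence $\Gamma$ vanishes on all polynomials, and so on $C^1(I)$. This proves the claim.

Define $\Psi\in C^1(I)$ by $\Psi(y)=\sin(2\pi y)$ for $|y|\le1/4$ and $\Psi(y)=\operatorname{sgn}y$ otherwise. Evaluation at $-1,0,1$ maps $V$ onto $\mathbb R^3$, because its range is a dense subspace. Correcting approximants of $\Psi$ by a fixed right inverse of this map, we obtain $\psi\in V$ that agrees with $\Psi$ at these points and satisfies $\|\psi-\Psi\|_{\mathcal E}\le1/100$. Thus

$$|\psi(y)-\Psi(y)|\le\tfrac1{100}\min(1,|y|,|y-1|,|y+1|).$$

Since $\sin(2\pi y)\ge4y$ on $[0,1/4]$, the lemma follows. ∎

Under (A), the function $\chi(y)=(\rho(z_0+y)-\rho(z_0))/\rho'(z_0)$ is also shallow, since constants are shallow. It satisfies $|\chi(y)-y|\le Cy^2$ on $[-4,4]$.

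**Proposition 5.** Assume (A) and $n\ge n_0(\rho,d,F)$. For every $\mu$ and every layered circuit $g$ with $s$ gates, there are an architecture, a mask and a parameter $\theta^*$ with $|\theta^*|_\infty\le B_\rho-1$ such that

$$m^2\le L\le S,\qquad d\le D\le S\le C(s+m^3).$$

Moreover, every $\theta$ with this mask and $|\theta-\theta^*|_\infty\le n^{-9}$ satisfies

$$\|f_\theta-f_0\|^2\le2e(g)^2+C/n.$$

*Proof.* Put $\nu=n^{-8}$ and $\eta=n^{-4}$.

**Step 1: units.** A *unit* applies $\psi$ or $\chi$ to an argument $y=v_0+v_1y_1+v_2y_2$ with $|v_j|\le1$. Here $y_1,y_2$ are outputs of units in the previous layer, or input coordinates.

We realize a unit by the neurons $\rho(p_iy+q_i)$. Its output is their linear combination with coefficients $c_i$, which we absorb into the next layer. The resulting parameters have the forms $p_iv_jc_{i'}$, $p_iv_j$ and $p_iv_0+q_i$, and we declare all of them active. Each unit thus uses $O(1)$ active parameters.

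Choose $B_\rho$ so that $B_\rho-1$ bounds these parameters and the $|c_i|$. For ReLU, homogeneity lets us take $|p_i|,|q_i|\le1/2$, and repeating terms gives $|c_i|\le1$. Hence $B_\rho=2$ suffices.

Now perturb every active parameter by at most $n^{-9}$. As long as all arguments lie in $[-4,4]$, each unit outputs $\psi(y)$ or $\chi(y)$ with error at most $\nu$, where $y$ is formed from the actual preceding outputs.

To see this, argue by induction over layers. Suppose the preceding preactivations are bounded by $1+\max_i(4|p_i|+|q_i|)$. Each new preactivation then differs from $p_iy+q_i$ by $O(n^{-9})$. So the bound persists, and the output error is $O(n^{-9})\le\nu$.

In the construction below, for every input, $\psi$-outputs have modulus at most $1.02$ and $\chi$-outputs have modulus at most $4\eta$. The same induction therefore keeps all arguments in $[-4,4]$.

**Step 2: reading the input.** For a shift $u$ with $|u|\le2^{-m}$, call $x$ *good* if every $x_k+u$ is at distance at least $2^{-m}/n$ from $2^{1-m}\mathbb Z$. If $u$ is uniform on its range, each $x$ is bad with probability at most $d/n$. Fix $u$ such that the bad set has $\mu$-measure at most $d/n$.

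For each coordinate define

$$y_0=x_k+u,\qquad \omega_i=\operatorname{sgn}y_{i-1},\qquad y_i=y_{i-1}-2^{-i}\omega_i\qquad(1\le i\le m).$$

For good $x$ we have $|y_{i-1}|\ge2^{-m}/n\ge n^{-3}/2$. Also, $z_k=\sum_i2^{-i}\omega_i$ is the point of $Z$ nearest to $x_k+u$, so $|z_k-x_k|\le2^{1-m}$.

The network runs a chain of $\chi$-units, one per layer. The first has argument $\eta(x_k+u)$, and each later one reads its predecessor. There are $m$ stages. In stage $i$, a side chain of $5m$ $\psi$-units starts from the current $\chi$-output and ends with an output $\hat\omega_i$. We subtract $\eta2^{-i}\hat\omega_i$ from the argument of the next $\chi$-unit. Further $\psi$-units carry $\hat\omega_i$ to the end of the last stage.

This uses between $m^2$ and $7m^2$ layers, and $O(m^3)$ units. Each $\chi$-unit adds an error $O(\eta^2+\nu)=O(n^{-8})$. For every input, the $\chi$-outputs are therefore bounded by $3.02\eta+O(m^2n^{-8})\le4\eta$, as required in Step 1.

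For good $x$, we show by induction that $|\hat\omega_i-\omega_i|\le3\nu$. At the start of stage $i$, the $\chi$-output is $\eta y_{i-1}+O(m^2n^{-8})$. It has sign $\omega_i$ and modulus at least $n^{-7}/4\ge\nu$.

By (4), each $\psi$-unit preserves the sign and at least doubles the modulus until the modulus exceeds $1/4$. This takes at most $4m$ steps. After that, by (5), a distance $\delta$ from $\omega_i$ becomes at most $\delta/100+\nu$ at each step. At least $m$ steps remain, so the final distance is at most $100^{-m}+2\nu\le3\nu$. The carrying units preserve this bound.

**Step 3: the circuit.** Realize AND, OR, NOT, copy and constants by

$$\psi(y_1+y_2-1),\quad\psi(y_1+y_2+1),\quad\psi(-y_1),\quad\psi(y_1),\quad\psi(\pm1).$$

Suppose the inputs of a gate are within $0.03$ of the correct bits. Its argument then has the correct sign and modulus in $[0.94,3.06]$. By (5), its output is within $0.0206+\nu\le0.03$ of the correct bit. So the whole circuit is simulated correctly, whatever its depth.

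**Step 4: the output.** Pass each output bit through $m$ more $\psi$-units, and make $F$ copies of the last one. For good $x$, these copies are within $3\nu$ of the correct bit. The final affine layer sums the copies of bit $i$ with weight $2^{-i}$.

Thus $f_\theta(x)=g(z)+O(n^{-8})$ for good $x$, and $|f_\theta(x)|\le2F$ for all $x$. Integrating gives the stated error bound.

There are $O(s+m^3)$ units. Let $D$ be the largest layer size, and fill the other layers with disconnected neurons. Every used hidden neuron has an active bias, so $L,D\le S$. ∎

**Proof of Theorem 1(b).** Since $\mathcal R\le4F^2$, we may assume $n$ is large and $s\le n$. The architecture of Proposition 5 then satisfies $\log T=O(\log n)$ and $\log D\le L\le S$.

The box centered at $\theta^*$ with sides $2n^{-9}$ belongs to $\mathcal Q$ in both regimes. By (2) and (W), its divergence from $\Pi$ is $O((s+m^3)\log n)$. Apply Lemma 3. ∎

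**Remark (fixed architecture).** In regime (T), let $w$ be a point mass at $(S,L,D)$ with $D\ge S$. Then

$$\mathcal R\le C\Big\{e(g)^2+\frac{S\log(nT)+\mathbb E\Delta}{n}\Big\}$$

for every layered circuit of depth at most $L-Cm^2$ with $C(s+mL)\le S$. To prove this, lengthen Step 4 to reach depth $L$, and activate biases of disconnected neurons to reach exactly $S$ parameters.

**Remark (ordinary posterior).** In regime (U), replace the slab by the uniform law on $n^{-9}\mathbb Z\cap[-B,B]$, and replace boxes by point masses. The proofs are unchanged, after rounding $\theta^*$ to this grid. Every distribution is now a mixture of point masses. So Theorems 1(b), 1(c) and 2 hold for the exact, untempered posterior of this quantized prior.

## 5. Storing tables in the connections

**Lemma 6.** Let $1\le h\le b$. A table with $r$ rows and word length $b$ is computed by a layered circuit of depth $O(b)$ and size $O(rb/h+b^22^h)$.

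*Proof.* Let $c$ be the power of two in $[b/h,2b/h)$. Pad addresses, keys and words with leading zeros, and cut them into $c$ blocks of $h$ bits. Write $p^{(j)}$ for block $j$ of the address $p$. The circuit has four stages.

1. For every block $j$ and every $h$-bit value $v$, compute the bits $[p^{(j)}>v]$ and $[p^{(j)}=v]$. Scanning the block while carrying the address takes depth $O(h)$ and total size $O(b2^h)$.

2. For every row $i$, compare $p$ with $k_i$ using the bits from stage 1. The "greater" and "equal" bits of adjacent groups of blocks combine as
$$(G,E),(G',E')\mapsto\big(G\vee(E\wedge G'),\,E\wedge E'\big),$$
where the first group is more significant. A balanced tree uses $O(c)$ gates per row. Then compute $e_i=[k_i\le p<k_{i+1}]$, with $k_{r+1}=\infty$. The total size is $O(rc)$.

3. For every $j$ and $v$, compute the OR of those $e_i$ with $v_i^{(j)}=v$. An OR of $q\le2^b$ bits, padded to depth $b+1$, needs $O(q+b)$ gates. Each $e_i$ occurs in exactly $c$ of these ORs. The total size is therefore $O(rc+cb2^h)$.

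4. Each output bit in block $j$ is an OR of at most $2^h$ bits from stage 3. This takes depth $O(h)$ and total size $O(b2^h)$.

Adding the sizes and depths proves the lemma. ∎

**Proof of Theorem 1(c).** Take $h=\lceil(\varepsilon/2)\log_2n\rceil\le m$. Evaluate the gates and tables of the program one at a time, in topological order, using Lemma 6 for the tables.

The total depth is $O(t)$. Carrying all inputs and completed outputs forward takes $O(t^2)$ copy gates. The resulting layered circuit has size $s=O(N/h+2^ht^2)$. Hence

$$s\log n+\log^4n\le C_\varepsilon(N+n^\varepsilon t^2),$$

and part (b) applies. ∎

## 6. Proof of Theorem 2

From now on, constants may depend on the function class. Each $r_n$ is at least $n^{-1+2\varepsilon}$ for some $\varepsilon>0$. By Theorem 1(c), it suffices to find a program with

$$e(g)^2\lesssim r_n,\qquad N\lesssim nr_n,\qquad t\le m^{O(1)}.\tag{6}$$

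We use programs as subroutines; their memories and overheads add. The final output is always clipped and rounded to $FZ$, which costs $O(n^{-2})$ in accuracy. The multiscale quantization below follows classical entropy arguments, in particular [23].

### 6.1 Coding expansions

Let $c=(c_1,\dots,c_M)$ be an integer sequence with nonzero entries at $p_1<\dots<p_k$, and put $p_0=0$. Define

$$\operatorname{len}(c)=\sum_{i=1}^k\log_2\big(2|c_{p_i}|(p_i-p_{i-1})\big).$$

If $\sum_p|c_p|\le W$, then $k\le\min(M,W)$. For $0<\xi\le1/2$, Jensen's inequality gives
$$\operatorname{len}(c)\le k\log_2(2MW/k^2)\le C_\xi k^{1-2\xi}(MW)^\xi.$$
Therefore

$$\operatorname{len}(c)\le C_\xi\min\big(M^{1-\xi}W^\xi,\ W^{1-\xi}M^\xi\big).\tag{7}$$

Fix a constant $K$ and a finite list of *shapes*. These are functions on the reference cube that are polynomial on each orthant. An *expansion* $G$ is a sum of at most $m^K$ terms. Each term has:

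- a dyadic rectangular grid with at most $2^{Km}$ cells, numbered by reading their binary digits in a fixed order;
- a shape $\phi$ and a step $0<\eta\le2^{Km}$;
- integers $c_p$ with $|c_p|\le2^{Km}$, one for each cell.

On cell $p$ the term equals $\eta c_p\phi$ in local coordinates. Cells are half-open, except at the boundary of the cube. Let $\operatorname{len}(G)$ be the sum of $\operatorname{len}(c)$ over the terms.

**Lemma 7.** A program with $N\le C\operatorname{len}(G)+m^{O(1)}$ and $t\le m^{O(1)}$ evaluates $G$ to accuracy $2^{-Km}$ at all points with $Km$ binary digits.

*Proof.* Consider one term. Encode each pair $(p_i-p_{i-1},c_{p_i})$ by a self-delimiting binary record. Its length is at most a constant times the corresponding summand of $\operatorname{len}(c)$, and hence at most some $b_0\asymp m$.

Cut the list of records into consecutive groups of total length between $b_0$ and $2b_0$, allowing the last group to be shorter. Make one table row for each group. Its key is the first position in the group, or $0$ for the first group. Its word contains the preceding nonzero position, the number of records, and the records themselves. The word length is $O(m)$, so the memory is $O(\operatorname{len}(c)+m)$.

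Given a point, read off its cell number $p$ and consult the table once. If $c_p\ne0$, the returned group contains its record. Thus $c_p$ can be recovered in time polynomial in $m$, and so by $m^{O(1)}$ gates.

Hard-wire the steps and the coefficients of the shapes to $O(m)$ digits. Ordinary binary arithmetic then evaluates and adds the terms with $m^{O(1)}$ gates. ∎

### 6.2 Hölder functions: cases (i)–(iii)

**Lemma 8.** Let $h\in\mathcal C^\beta$ on $[-1,1]^k$, and let $J\le m$ and $d^*>0$. Suppose a set $E$ meets $O(2^{d^*j})$ dyadic cubes of generation $j$, for each $j\le J$. Then some expansion $G$ satisfies

$$\sup_E|G-h|\lesssim2^{-\beta J},\qquad \operatorname{len}(G)\lesssim2^{d^*J}.$$

*Proof.* On each cube of generation $j$, let $P_j$ be the Taylor polynomial of $h$ at the center. Put $P_{-1}=0$. Then $|h-P_j|\lesssim2^{-\beta j}$, so the coefficients of $P_j-P_{j-1}$ in local monomials are $O(2^{-\beta j})$.

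For $j\le J$, discard the cubes that miss $E$. Round the remaining coefficients toward zero to multiples of $\eta_j=2^{-\beta J-(J-j)}$, and let $G$ be the sum of the rounded terms. Since $\sum_j\eta_j\lesssim2^{-\beta J}$, the error bound follows.

At generation $j$ there are $O(2^{d^*j})$ nonzero integers, each of size $O(2^{(\beta+1)(J-j)})$. It remains to bound the gaps between their positions.

Number the cubes so that the descendants of every cube are consecutive. A nonzero position preceded by a gap of at least $2^{ki}$ is the first nonzero position inside its ancestor of generation $j-i$. That ancestor meets $E$, so there are $O(2^{d^*(j-i)})$ such gaps. The sum of the logarithms of the gaps is thus at most a constant times $\sum_{i=0}^j2^{d^*(j-i)}\lesssim2^{d^*j}$. Hence

$$\operatorname{len}(G)\lesssim\sum_{j\le J}2^{d^*j}(1+J-j)\lesssim2^{d^*J}.\qquad∎$$

**Case (i).** Let $E$ be the set of points within $2^{1-m}$ of the support of $\mu$, and take $J=\lceil\log_2n/(2\beta+d^*)\rceil$. Lemmas 7 and 8 give $N\lesssim nr_n$ and

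$$e(g)\lesssim2^{-\beta J}+2^{-m\min(\beta,1)}\lesssim r_n^{1/2}.$$

**Case (ii).** Apply Lemmas 7 and 8 to each component of $h_i$ on its whole $d_i^*$-dimensional cube, with $J_i=\lceil\log_2n/(2\beta_i^*+d_i^*)\rceil\le m$. Compose the programs. Keep $Km$ digits of the intermediate values, with $K$ large, and clip them to $[-1,1]$. The memory is $O(\sum_i2^{d_i^*J_i})=O(nr_n)$.

The error $\delta_i$ after stage $i$ satisfies

$$\delta_i\lesssim\delta_{i-1}^{\min(\beta_i,1)}+2^{-\beta_iJ_i},\qquad \delta_{-1}=2^{1-m}.$$

Therefore
$$\delta_q\lesssim\sum_i2^{-\beta_i^*J_i}+2^{-m\prod_i\min(\beta_i,1)}.$$
The product equals either $1$ or $\beta_i^*$, where $i$ is the first index with $\beta_i<1$. In both cases $\delta_q\lesssim r_n^{1/2}$, which proves (6).

**Case (iii).** Approximate the smooth pieces as in (i), with $d^*=d$. Approximate each boundary function to accuracy $O(\delta)$, where $\delta=n^{-\beta'/(\beta'+d-1)}$. By Lemmas 7 and 8, this takes memory $O(\delta^{-(d-1)/\beta'})=O(n\delta)$.

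Compute the indicators by comparison. Since $2^{-m\min(\beta',1)}\le\delta$, they are correct unless $x$ lies within $O(\delta)$ of a boundary graph in the corresponding coordinate direction. This exceptional set has measure $O(\delta)$, and the error on it is at most $2F$. So (6) holds.

### 6.3 Besov and mixed smoothness: cases (iv) and (v)

Here $\|\cdot\|_p$ denotes the Lebesgue norm. Suppose an expansion $G$ is a polynomial of bounded degree on each cell of a grid with sides $\gtrsim1/n$, and $\|G\|_\infty\lesssim\sqrt n$. Then $G$ is $O(n^{3/2})$-Lipschitz on each cell. The points within $2^{1-m}$ of a cell boundary have measure $O(1/n)$. So the program of Lemma 7 satisfies

$$e(g)^2\lesssim\|\bar G-f_0\|_2^2+1/n.\tag{8}$$

**Case (iv).** By inclusion we may assume $p\le2$. Let $\mathcal P_j$ be the grid obtained by halving coordinate $i$ exactly $\lfloor j\gamma/\beta_i\rfloor$ times. These grids are nested, and $\mathcal P_j$ has $\asymp2^j$ cells.

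We use the Jackson inequality for tensor-product piecewise polynomials [24]. On a grid with sides $\delta_i$, and for a fixed coordinate degree exceeding $\max_i\beta_i$, the best $L^p$ error over the Besov ball is $O(\sum_i\delta_i^{\beta_i})$. So there are piecewise polynomials $P_j$ on $\mathcal P_j$ with $\|f_0-P_j\|_p\lesssim2^{-\gamma j}$.

Put $P_{-1}=0$, and let $u_j$ be the vector of local monomial coefficients of $P_j-P_{j-1}$. Equivalence of norms on polynomials gives

$$\|u_j\|_{\ell^p}^p\lesssim2^{j-\gamma pj}.$$

Set $J=\lceil\log_2n/(2\gamma+1)\rceil$ and $J'=\lceil\log_2n\rceil$. Choose a real number $\vartheta<\gamma-1/p$ such that
$$\gamma p/2+\vartheta(1-p/2)>0.$$
This is possible because the left side equals $\gamma-1/p+1/2>0$ at $\vartheta=\gamma-1/p$. For $j\le J'$, round $u_j$ toward zero to multiples of

$$\eta_j=\begin{cases}2^{-\gamma J-(J-j)},&j\le J,\\ 2^{-\gamma J-\vartheta(j-J)},&j>J.\end{cases}$$

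Let $G$ be the resulting expansion.

*Error.* A coefficient $u$ changes by at most $\min(|u|,\eta_j)$. The $L^2$ rounding error at level $j$ is therefore at most a constant times
$$\min\big(\eta_j,\ 2^{-\gamma pj/2}\eta_j^{1-p/2}\big).$$
Use the first bound for $j\le J$ and the second for $j>J$. Both sums are geometric, so $\|G-P_{J'}\|_2\lesssim2^{-\gamma J}$. Moreover,

$$\|\bar P_{J'}-f_0\|_2^2\le(2F)^{2-p}\|P_{J'}-f_0\|_p^p\lesssim n^{-\gamma p}\le r_n,$$

because $p(2\gamma+1)>2$. Clipping is a contraction, so $\|\bar G-f_0\|_2^2\lesssim r_n$. Finally, $\|G\|_\infty\lesssim\sum_{j\le J'}2^{j(1/p-\gamma)}\lesssim\sqrt n$, so (8) applies.

*Length.* Integers satisfy $|c|\le|c|^p$. At level $j$ we may thus apply (7) with $M\lesssim2^j$ and

$$W\lesssim2^{j-\gamma pj}\eta_j^{-p}=\begin{cases}2^j\,2^{p(\gamma+1)(J-j)},&j\le J,\\ 2^J\,2^{-p(\gamma-1/p-\vartheta)(j-J)},&j>J.\end{cases}$$

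Use the first bound in (7) for $j\le J$ and the second for $j>J$. For sufficiently small $\xi$, level $j$ contributes $O(2^J2^{-c|j-J|})$ with $c>0$. Hence $\operatorname{len}(G)\lesssim2^J\asymp nr_n$, and (6) follows.

**Case (v).** Let $V_j$ be the piecewise polynomials of a fixed degree exceeding $\beta$ on the $2^j$ dyadic subintervals of $[-1,1]$, and put $V_{-1}=\{0\}$. Let $\mathsf P_j$ be the orthogonal projection onto $V_j\ominus V_{j-1}$.

The one-dimensional Jackson inequality and $H^\beta=B^\beta_{2,2}$ give $\sum_j4^{\beta j}\|\mathsf P_jh\|_2^2\lesssim\|h\|_{H^\beta}^2$. Taking tensor products, with $|\mathbf j|=j_1+\dots+j_d$, we obtain

$$\sum_{\mathbf j}4^{\beta|\mathbf j|}\|\mathsf P_{\mathbf j}f_0\|_2^2\lesssim1.$$

The range of $\mathsf P_{\mathbf j}$ has an orthonormal basis of $O(2^{|\mathbf j|})$ functions. They are rescaled copies of finitely many shapes, on the grid with $(j_i-1)_+$ halvings in coordinate $i$.

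Choose $J$ such that $M:=2^JJ^{d-1}\asymp n4^{-\beta J}$. Then $M\asymp nr_n$. Keep the coefficients of $f_0$ with $|\mathbf j|\le J$, and round them toward zero to multiples of $n^{-1/2}$. The resulting expansion satisfies

$$\|G-f_0\|_2^2\lesssim4^{-\beta J}+M/n\lesssim r_n.$$

By Cauchy–Schwarz, $\|G\|_\infty\lesssim\sqrt M\lesssim\sqrt n$, so (8) applies.

The terms with $|\mathbf j|=l$ contain $O(2^lJ^{d-1})$ integers, whose squares sum to $O(n4^{-\beta l})$. By (7) and Hölder's inequality, their total length is at most a constant times

$$(2^lJ^{d-1})^{1-\xi}(n4^{-\beta l})^\xi\asymp M\,2^{-(J-l)(1-\xi-2\beta\xi)}.$$

For $\xi<1/(2\beta+1)$, summing over $l\le J$ gives $\operatorname{len}(G)\lesssim M$. This proves (6) and completes the proof of Theorem 2. ∎

## 7. Sharpness and scope

The terms $s\log n$ in Theorem 1(b) and $N$ in Theorem 1(c) cannot be multiplied by any factor tending to zero. Otherwise, taking $J$ slightly larger in case (i) would give risk $o(n^{-2\beta/(2\beta+d)})$ uniformly over a Hölder ball, contradicting [19].

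The rates are optimal up to constants, which we have not optimized. As in [1], the results bound the statistical risk in terms of the optimization error and do not provide an efficient algorithm for maximizing the ELBO. For $\alpha=1$ we require either the lower bound $n^{-9}$ on the variational widths or a quantized slab. The ordinary posterior with a continuous slab is not covered.
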